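\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\bC}{\mathbb{C}}\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cW}{\mathcal{W}}

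\title[Cancellation for deformations of derived categories]
{Cancellation for deformations of derived categories and fake del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a cancellation theorem for smooth and proper DG categories. Suppose that two of them become deformation equivalent after adding exceptional objects, compatibly with the classes of these objects. If each contains the derived category of two disjoint projective lines, then they are themselves deformation equivalent.

As an application, let $S$ be a del Pezzo surface of degree 1 and let $X$ be the Craighero--Gattazzo surface, which has ample canonical class. We show that the derived category of the Fano threefold $S\times\bP^1$ is deformation equivalent to that of $X\times\bP^1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{AO}, Alexeev and Orlov lifted an exceptional collection from the del Pezzo surface of degree 6 to the Burniat surfaces. The lift is not full, and its $\Hom$ groups have turned into $\mathrm{Ext}^2$ groups. They suggested that this is an instance of a general correspondence between a del Pezzo surface and a ``fake'' one, a surface of general type with the same Picard lattice.

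In this paper we ask whether such a correspondence can be an actual deformation. Call two smooth and proper DG categories \emph{deformation equivalent}, written $\cT\sim\cT'$, if they are joined by a chain of smooth and proper families. Thus they lie in the same connected component of the moduli stack of \cite{AT}. Degenerations of varieties tend to give such equivalences only after exceptional objects have been added on both sides. The difficulty is to remove these objects again, because they do not stay exceptional along the chain.

Our main result, Theorem~\ref{thm:cancel}, removes them. Suppose that
\[
\langle\cA,e_1,\dots,e_n\rangle\sim\langle\cA',e'_1,\dots,e'_n\rangle
\]
by a chain which carries the class of each exceptional object $e_i$ to that of $e_i'$. If $\cA$ and $\cA'$ each contain $\Db(\bP^1\sqcup\bP^1)$ as an admissible subcategory, then $\cA\sim\cA'$. The hypothesis is the same for all $n$, and the two copies of $\Db(\bP^1\sqcup\bP^1)$ need not be related. It holds, for example, for the blowup of any smooth projective threefold along two disjoint smooth rational curves.

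Now let $X$ be the Craighero--Gattazzo surface. It is simply connected, with $p_g=0$, $K_X^2=1$ and $K_X$ ample \cite{DW,RTU}, so it is a fake partner of a del Pezzo surface $S$ of degree 1. In Theorem~\ref{thm:main} we prove that
\[
\Db(X\times\bP^1)\sim\Db(S\times\bP^1).
\]
So a Fano threefold and a threefold that is not rationally connected are noncommutative deformations of each other, with no blowups and no added objects.

Phantoms enter both proofs. They were first constructed in \cite{GO,BGKS}, then on Dolgachev surfaces in \cite{CL}, and on a rational surface by Krah \cite{Kr1}. Up to deformation and exceptional objects, $\Db(X)$ differs from $\Db(S)$ by one copy of Krah's phantom, and we show that \emph{two} copies can be absorbed by two projective lines. We cannot absorb a single copy, and we do not decide whether $\Db(X)\sim\Db(S)$.

The geometric input is due to others. A surface with a Wahl singularity has a semiorthogonal component which also lives on its resolution \cite{KKS} and which extends to its smoothing \cite{Kaw,TU}, where the complement is Hacking's bundle \cite{Ha}. This is a case of absorption of singularities in the sense of \cite{KS}. The degeneration of $X$ that we use was found by Rana, Tevelev and Urz\'ua \cite{RTU}.

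\smallskip
We work over $\bC$. Unless we say otherwise, a \emph{category} is a smooth and proper, pretriangulated, idempotent complete DG category, and $\Hom$ is the complex of morphisms. In a decomposition $\langle\cA,\cD\rangle$ one has $\Hom(\cD,\cA)=0$. For gluing of categories along bimodules we refer to \cite{Or}. We write $\Fib(f)=\Cone(f)[-1]$, and $S_n$ for a blowup of $\bP^2$ at $n$ general points, with the usual classes $H,E_1,\dots,E_n$.

\section{Families of categories}

A \emph{family} over an affine variety $B$ is a DG category that is smooth and proper over $\cO(B)$.

\begin{definition}
A \emph{marked category} $(\cT;v)$ is a category with a finite list $v$ of classes in $K_0(\cT)$. A marked family is defined in the same way. The relation $\sim$ is generated by equivalences of marked categories, and by declaring any two fibers of a marked family over a connected base to be equivalent.

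Categories $\cA,\cA'$ are \emph{stably equivalent} if there are categories $\cT=\langle\cA,e_1,\dots,e_n\rangle$ and $\cT'=\langle\cA',e'_1,\dots,e'_n\rangle$, with $e_i,e'_i$ exceptional, such that $(\cT;e)\sim(\cT';e')$.
\end{definition}

It is enough to use smooth affine curves as bases. The relation $\sim$ is preserved by direct products, by tensor products, and by applying the same integer matrix to both markings.

\begin{lemma}\label{lem:objects}
Two objects of a category with the same class in $K_0$ are joined by a chain of families of objects over $\mathbb A^1$.
\end{lemma}

\begin{proof}
Objects modulo such chains form a monoid under direct sum. For $f\colon x\to y$, the family $\Cone(sf)$ joins $\Cone(f)$ to $x[1]\oplus y$. So the monoid is a group, and the map from objects to this group factors through $K_0$.
\end{proof}

For $a\in\cA$ and $d\in\cD$, let $a\boxtimes d$ be the bimodule $\Hom(-,a)\otimes\Hom(d,-)$. If $\cA$ or $\cD$ has a full exceptional collection, these bimodules generate the Grothendieck group of bimodules.

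\begin{lemma}\label{lem:gluing}
\begin{enumerate}
\item Up to $\sim$, a gluing $\langle\cA,\cD\rangle$ marked by classes from $\cA$ and $\cD$ depends only on the class of the gluing bimodule.
\item If $(\cA;a)\sim(\cA';a')$, then the gluings with $\cD$ along $\sum a_i\boxtimes d_i$ and $\sum a_i'\boxtimes d_i$ are equivalent, with the given markings and any classes from $\cD$. The same holds with $\cD$ on the left.
\item Let $\cT=\langle\cP,e_1,\dots,e_n\rangle$ with $K_0(\cP)=0$, and let $\cE=\langle e_1',\dots,e_n'\rangle$. If the exceptional collections $e$ and $e'$ have the same Gram matrix, then $(\cT;e)\sim(\cP\times\cE;e')$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Lemma~\ref{lem:objects} to the category of bimodules. For (2), represent the marked classes by objects in each family of the chain and glue along them. Where two families meet, use (1).

For (3), note that $e_n$ is glued to $\langle\cP,e_1,\dots,e_{n-1}\rangle$ along an object. Its class is a combination of $e_1,\dots,e_{n-1}$ determined by the Gram matrix. So (1) and (2) apply inductively.
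\end{proof}

\section{Removing exceptional objects}

In this section we remove exceptional objects from a chain of families, at the price of adding two copies of an auxiliary category.

\begin{definition}
An \emph{auxiliary system} of length $n$ consists of a category $\cL$, a DG functor $\rho\colon\cL\to\Db(\bP^1)$, objects $q_1,\dots,q_n\in\cL$ of class zero, and distinct points $p_1,\dots,p_n\in\bP^1$, such that:
\begin{enumerate}
\item[(a)] $\Hom(q_a,q_b)=0$ for $a\ne b$;
\item[(b)] $\rho(q_a)$ is the sum of $\cO_{p_a}$ and a complex with finite support disjoint from $\{p_1,\dots,p_n\}$;
\item[(c)] $q_a$ is joined to $0$ by a chain of families of objects which are orthogonal, on both sides, to all $q_b$ with $b\ne a$.
\end{enumerate}
\end{definition}

\begin{example}\label{ex:line}
Take $\cL=\Db(\bP^1)$, $\rho=\mathrm{id}$ and $q_a=\cO_{p_a}\oplus\cO_{p_a'}[1]$, for $2n$ distinct points. For (c), move $p_a'$ to $p_a$ avoiding the other points, and then use $\Cone(s\cdot\mathrm{id})$. Here one category serves for all $n$.
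\end{example}

\begin{example}\label{ex:phantom}
Let $\cP\neq0$ satisfy $K_0(\cP)=K_0(\cP^{\rm op}\otimes\cP)=0$, and fix a nonzero object $z\in\cP$. Define functors $\cP\to\Db(\bP^1)$ by
\[
\rho_1=\Hom(z,-)\otimes\cO(-1),\qquad\rho_2=\Hom(z,-)\otimes\cO .
\]
Let $\cL_0=\langle\cP,\cP\rangle$ be glued along $\Hom(\rho_1(-),\rho_2(-))$. Then $\rho_1,\rho_2$ extend to a functor on $\cL_0$, and hence to a functor $\rho$ on $\cL=\cL_0^{n}$.

Put $V=H^*\Hom(z,z)$, so that $V^0\ne0$. Any map $V\otimes\cO(-1)\to V\otimes\cO$ is a morphism between the two copies of $z$. Take a diagonal matrix of linear forms in which one entry, in degree 0, vanishes at $p_a$, and the others vanish at a further point $p_0$. Let $q_a$ be its cone, placed in the $a$-th factor of $\cL$. Then (a) and (b) hold, and (c) follows from Lemma~\ref{lem:objects}. By Lemma~\ref{lem:gluing}, $\cL\sim\cP^{2n}$.
\end{example}

\begin{theorem}\label{thm:remove}
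Let $\cL$ carry an auxiliary system of length $n$, and let $c$ be a marking of $\cL\times\cL$. If
$(\langle\cA,e_1,\dots,e_n\rangle;e)\sim(\langle\cA',e'_1,\dots,e'_n\rangle;e')$, then
\[
(\cA\times\cL\times\cL;c)\sim(\cA'\times\cL\times\cL;c).
\]
\end{theorem}

The proof rests on a construction which turns a numerically exceptional collection into an exceptional one. We compose morphisms from left to right, and take all DG models cofibrant over the base.

Let $\cT$ be a family over $B$, and let $x_1,\dots,x_n\in\cT$ satisfy $\chi(x_a,x_b)=\delta_{ab}$ on the fibers for $a\ge b$. Put
\[
H_{ab}=\Hom(x_a,x_b),\qquad J_{ab}=H_{ab}\ \ (a\ne b),\qquad
J_{aa}=\Cone(\cO_B\xrightarrow{\ 1\ }H_{aa}).
\]
Thus $J_{aa}$ is $H_{aa}$ with one more generator $h_a$, where $dh_a=1$. The complexes $J_{ab}$ with $a\ge b$ have rank zero. They measure the failure of $x$ to be exceptional.

Denote by $\cL$ and $\cR$ two copies of the auxiliary category, extended to $B$. A perfect complex $\cJ$ on $\bP^1\times\bP^1\times B$ defines a bimodule
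\[
\cJ(l,r)=\Hom\big(\rho(l)\boxtimes\cO,\ \cJ\otimes(\cO\boxtimes\rho(r))\big)[1],
\qquad l\in\cL,\ r\in\cR .
\]
Suppose that we are given $\cJ$ and quasi-isomorphisms
\[
\theta\colon J_{ab}\to\cJ(q_a,q_b)\qquad(a\ge b).
\]
On $J_{ab}$ with $a<b$ put $\theta=0$. We define a gluing $\cT^+=\langle\cL,\cT,\cR\rangle$ by
\begin{align*}
\Hom(l,t)&=\textstyle\bigoplus_a\Hom(l,q_a)\otimes\Hom(x_a,t),\\
\Hom(t,r)&=\textstyle\bigoplus_b\Hom(t,x_b)\otimes\Hom(q_b,r),\\
\Hom(l,r)&=\textstyle\Fib\Big(\bigoplus_a\Hom(l,q_a)\otimes\cJ(q_a,r)\oplus
\bigoplus_b\cJ(l,q_b)\otimes\Hom(q_b,r)\to\cJ(l,r)\Big).
\end{align*}
The last arrow is the difference of the two action maps. To compose $l\to t\to r$, first compose in $\cT$ and then apply
\[
\mu(f\otimes u\otimes g)=\big(f\otimes\theta(u)g,\ f\theta(u)\otimes g\big),\qquad u\in J_{ab}.
\]
This is a map of bimodules, and its image is killed by the last arrow. All three bimodules are perfect, so $\cT^+$ is a family.

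The morphisms $1\otimes1\colon q_a\to x_a$ from $\cL$ and $1\otimes1\colon x_a\to q_a$ into $\cR$ have composite $d\mu(1\otimes h_a\otimes1)$. With this homotopy they define a twisted complex
\[
x_a^+=[\,q_a\to x_a\to q_a\,]\in\cT^+,
\]
with $x_a$ in degree zero.

\begin{lemma}\label{lem:exc}
The objects $x_1^+,\dots,x_n^+$ form an exceptional collection over $B$.
\end{lemma}

\begin{proof}
Fix $a\ge b$, and write $\Lambda_a=\Hom(q_a,q_a)$, $J=J_{ab}$ and $M=\cJ(q_a,q_b)$. Omit the terms which are acyclic by (a). Then $\Hom(x_a^+,x_b^+)$ is the total complex of
\[
H_{ab}\longrightarrow(\Lambda_a\otimes J)\oplus(J\otimes\Lambda_b)
\longrightarrow(\Lambda_a\otimes M)\oplus(M\otimes\Lambda_b)\longrightarrow M .
\]
When $a=b$, the summands $\Lambda_a\otimes h_a$ and $h_a\otimes\Lambda_a$ account for the endomorphisms of the two copies of $q_a$. The first two maps are
\[
u\mapsto(1\otimes u,\ u\otimes1),\qquad
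(f\otimes u,\ u'\otimes g)\mapsto\mu(f\otimes u\otimes1)-\mu(1\otimes u'\otimes g).
\]

We claim that the complex becomes acyclic if its first term is enlarged from $H_{ab}$ to $J$. The units of $\Lambda_a$ and $\Lambda_b$ give a subcomplex $J\to J^2\to M^2\to M$, which is acyclic because $\theta$ is a quasi-isomorphism. With $\bar\Lambda=\Lambda/\bC\cdot 1$, the quotient is
\[
(1\otimes\theta,\,-\theta\otimes1)\colon
(\bar\Lambda_a\otimes J)\oplus(J\otimes\bar\Lambda_b)\longrightarrow
(\bar\Lambda_a\otimes M)\oplus(M\otimes\bar\Lambda_b),
\]
which is acyclic too. Hence $\Hom(x_a^+,x_b^+)\simeq\Fib(H_{ab}\to J_{ab})$. This is zero for $a>b$ and $\cO_B$ for $a=b$.
\end{proof}

It follows that $\cT^-=\cT^+/\langle x_1^+,\dots,x_n^+\rangle$ is a family, compatible with base change. We mark it by the images of the classes $c$.

We need a connected supply of pairs $(\cJ,\theta)$. Let $\Sigma\subset\bP^1$ be the union of the supports of the $\rho(q_a)$, and let $m=|\Sigma|$. A \emph{frame} for $x$ is a pair $(\cJ,\theta)$ with
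\[
\cJ=\Cone\big(G\colon F\otimes\cO(-m,-m)\to F\otimes\cO\big).
\]
Here $F$ is a finite-dimensional graded vector space of Euler characteristic zero, and $G$ is a matrix of degree zero. We require $G$ to be invertible at every point of $\Sigma\times\Sigma$ other than the points $(p_a,p_b)$ with $a\ge b$. By (b), $\cJ(q_a,q_b)\simeq\Cone G(p_a,p_b)$.

Sections of $\cO(m,m)$ can take arbitrary values on $\Sigma\times\Sigma$, and matrices can be padded with identity blocks. So a frame exists under the condition
\begin{itemize}
\item[$(*)$] each $J_{ab}$ with $a\ge b$ is a sum of shifts of complexes $\Cone(f\colon\cO_B\to\cO_B)$.
\end{itemize}

\begin{lemma}\label{lem:indep}
Let $(\cT;v)$ be a marked category with $\chi(v_a,v_b)=\delta_{ab}$ for $n\ge a\ge b\ge1$. Then the $v_a$ are represented by objects which admit a frame. Up to $\sim$, the marked category $\cT^-$ is independent of the objects and of the frame, and depends only on the $\sim$-class of $(\cT;v)$.
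\end{lemma}

\begin{proof}
\emph{Step 1: the frame does not matter.} Fix $x$, with $B$ a point. We may enlarge $F$ by $W\oplus W[1]$, letting $G$ act there by the equation of a curve $\Gamma$ which misses $\Sigma\times\Sigma$. This adds $\cO_\Gamma\otimes(W\oplus W[1])$ to $\cJ$. The family $\Cone(s\cdot\mathrm{id}_{\cO_\Gamma\otimes W})$ removes the new summand, and $\theta$ stays a quasi-isomorphism. So the $\sim$-class of $\cT^-$ does not change.

Any two spaces $F$ become isomorphic after such enlargements, so we may fix $F$. The ranks of the graded pieces of $G(p_a,p_b)$ are then determined by $H^*(J_{ab})$. The admissible $G$ form the preimage of a product of rank strata under a linear surjection, which is irreducible. The choices of $\theta$ on cohomology form a principal bundle over it with connected structure group. Hence any two frames are joined by families.

\emph{Step 2: stabilization.} For $y\in\cT$ put $x^y_a=x_a\oplus y\oplus y[1]$. Suppose that $x$ has a frame, still over a point. The family $x_a\oplus\Cone(s\cdot\mathrm{id}_y)$ over $\mathbb A^1$ satisfies $(*)$, since each $J_{ab}$ only acquires shifts of $\Cone(s)$ as new summands. So $x$ and $x^y$ give the same class.

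\emph{Step 3: local existence.} Let $B$ be a smooth curve and $x$ arbitrary. Near a given point, $J_{ab}$ is a sum of shifted cones of functions and a graded free module of Euler characteristic zero. The unit splits off $H_{aa}$ locally, because $x_a$ is nonzero on the fiber. Passing to $x^y$ therefore adds to $J_{ab}$ a summand $U\oplus U[1]$, where $U$ contains $\Hom(y,y)$ as a summand.

Take $y$ to be a sum of many shifts of $x_1$. Then $U$ contains any prescribed graded free module. For a large enough choice, the free part of the new $J_{ab}$ is a sum of terms $\cO_B[i]\oplus\cO_B[i+1]$. Thus $x^y$ satisfies $(*)$ near the point.

By Steps 1 and 2, every collection $x$ in a fiber has a well-defined class, computed from any $x^y$ which has a frame. By Step 3 this class is locally constant in families. By Lemma~\ref{lem:objects} it depends only on the classes $v_a$.
\end{proof}

\begin{lemma}\label{lem:ends}
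If $\cT=\langle\cA,e_1,\dots,e_n\rangle$ and $v_a=[e_a]$, then $(\cT^-;c)\sim(\cA\times\cL\times\cR;c)$.
\end{lemma}

\begin{proof}
Take $x=e$ and $F=0$, so that $\Hom(\cL,\cR)=0$. The two dual collections of $e$ are given by triangles
\[
y_a\to e_a\to w_a,\qquad w_a'\to e_a\to z_a,
\]
with $w_a\in\langle e_{a+1},\dots,e_n\rangle$ and $w'_a\in\langle e_1,\dots,e_{a-1}\rangle$. They satisfy $\Hom(y_a,e_b)\simeq\Hom(e_a,z_b)\simeq\bC^{\delta_{ab}}$. Keeping $\Hom(\cL,\cR)=0$, we deform $\cT^+$ to the gluing with
\[
\Hom(l,t)=\textstyle\bigoplus_a\Hom(l,q_a)\otimes\Hom(y_a,t),\quad
\Hom(t,r)=\bigoplus_b\Hom(t,z_b)\otimes\Hom(q_b,r).
\]
For the first bimodule, add a summand $q\boxtimes w_a[-1]$, where $q$ runs from $0$ to $q_a$ through the chain in (c). Then deform $e_a\oplus w_a[-1]$ to $y_a$. The added terms vanish on all pairs $(q_i,e_j)$ with $i\ge j$: by (c) if $i\ne a$, and by semiorthogonality if $i=a$. So the $x_a^+$ remain an exceptional collection throughout. The second bimodule is treated in the same way.

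In the new gluing $\Hom(\cL,x_a^+)=0$ and $\Hom(x_a^+,\cR)=0$, and there are no morphisms from $\cL$, $\cR$ or $x_a^+$ to $\cA$. Hence
\[
\cT^+=\langle\cA,\cR,x_1^+,\dots,x_n^+,\cL\rangle,\qquad\cT^-=\langle\cA,\cR,\cL\rangle .
\]
In $\cT^-$, the bimodule between $\cA$ and $\cR$ has class zero because $[q_b]=0$. The bimodule between $\langle\cA,\cR\rangle$ and $\cL$ arises from mutating $\cL$ through $x^+$. So it is an iterated extension of shifts of the bimodules $\Hom(-,x_a^+)\otimes\Hom(x_b^+,-)$. On $\cL$ the second factor is $\Hom(q_b[1],-)$, so this class is zero as well. Now apply Lemma~\ref{lem:gluing}(1).
\end{proof}

Theorem~\ref{thm:remove} follows from Lemmas~\ref{lem:indep} and~\ref{lem:ends}.

\section{Krah's phantom and cancellation}

The map $\iota(D)=-D-2(D\cdot K)K$ is an isometric involution of $\Pic S_{10}$ fixing $K$. It induces an involution of $K_0(S_{10})$ which preserves the Euler form. Let $e$ be the full exceptional collection
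\[
\big(\cO,\ \cO(E_1),\dots,\cO(E_{10}),\ \cO(H),\ \cO(2H)\big).
\]

\begin{theorem}[\cite{Kr1}]\label{thm:krah}
The line bundles $\iota e$ form an exceptional collection which is not full.
\end{theorem}

From now on $\cP$ is the orthogonal of $\iota e$. For every category $\cT$ one has $K_0(\Db(S_{10})\otimes\cT)=K_0(S_{10})\otimes K_0(\cT)$. Since $\iota e$ is a basis of $K_0(S_{10})$, it follows that $K_0(\cP\otimes\cT)=0$. In particular Example~\ref{ex:phantom} applies, and Lemma~\ref{lem:gluing}(1) gives
\begin{equation}\label{eq:PP1}
\cP\otimes\Db(\bP^1)\sim\cP\times\cP .
\end{equation}

By Lemma~\ref{lem:gluing}(3), $(\Db(S_{10});\iota e)\sim(\cP\times\Db(S_{10});e)$. This equivalence changes the marking by $\iota$. Using it twice, we get
\begin{equation}\label{eq:twice}
(\Db(S_{10});e)\sim(\cP\times\Db(S_{10});\iota e)\sim(\cP\times\cP\times\Db(S_{10});e).
\end{equation}

Put $\cC=\Db(\bP^1\sqcup\bP^1)$. Say that a category \emph{contains two lines} if it is deformation equivalent to one which has $\cC$ as an admissible subcategory.

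\begin{proposition}\label{prop:absorb}
If $\cT$ contains two lines, then $\cP\times\cP\times\cT\sim\cT$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:remove} to \eqref{eq:twice}, with the system of Example~\ref{ex:line}. This gives $(\cP\times\cP\times\cC;c)\sim(\cC;c)$ for a basis $c$ of $K_0(\cC)$. We may assume that $\cT=\langle\cC,\cD\rangle$. The gluing class has the form $\sum c_i\boxtimes d_i$, so Lemma~\ref{lem:gluing} applies.
\end{proof}

\begin{theorem}\label{thm:cancel}
Let $\cA$ and $\cA'$ be stably equivalent categories, each containing two lines. Then $\cA\sim\cA'$.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:remove} again, this time with the system of Example~\ref{ex:phantom}. It gives $\cA\times\cP^{4n}\sim\cA'\times\cP^{4n}$. By Proposition~\ref{prop:absorb}, the two sides are equivalent to $\cA$ and $\cA'$.
\end{proof}

\section{Dolgachev surfaces and the Craighero--Gattazzo surface}

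Let $Y$ be a surface with $p_g=q=0$ and $H_1(Y,\bZ)=0$. The map $(\mathrm{rank},c_1,\chi)$ identifies its numerical Grothendieck group $N(Y)$ with $\bZ\oplus\Pic Y\oplus\bZ$. The Euler form depends only on the pair $(\Pic Y,K_Y)$.

By a \emph{Dolgachev surface} we mean a minimal elliptic surface with $p_g=q=0$ and exactly two multiple fibers, of multiplicities 2 and 3. Its canonical class is primitive, and $K_0=N$ by \cite{BKL}. All Dolgachev surfaces are deformation equivalent \cite[Ch.~I]{FM}. As $p_g=0$, the families may be taken algebraic, and line bundles extend over them after \'etale base change.

We also use the following result of Krah \cite{Kr2}: for $n\le9$, any two exceptional bases of $K_0(S_n)$ are related by mutations and sign changes. Together with Lemma~\ref{lem:gluing}(3), it gives the next statement.

\begin{lemma}\label{lem:nine}
Let $\cE$ have a full exceptional collection, and let $g\colon K_0(\cE)\to K_0(S_n)$ be an isometry, where $n\le9$. Then $(\cE;v)\sim(\Db(S_n);gv)$ for any marking $v$. \qed
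\end{lemma}

\begin{lemma}\label{lem:lattice}
Let $Y$ be a Dolgachev surface. Then $(\Pic Y,K_Y)\cong(\Pic S_9,K_{S_9})$. If $\Delta\in\Pic Y$ is primitive, with $\Delta^2=-4$ and $K\cdot\Delta=2$, the isometry can be chosen to send $\Delta$ to $\Delta'=2H-E_2-\dots-E_9$.
\end{lemma}

\begin{proof}
Both lattices are unimodular of signature $(1,9)$, and $K$ is primitive, isotropic and characteristic. So both have the form $(\bZ K\oplus\bZ A)\perp\mathsf E_8$, where $A\cdot K=A^2=-1$ and $\mathsf E_8$ is negative definite.

Write $\Delta=-2A+v+tK$ with $v\in\mathsf E_8$. Then $t=-v^2/4$, and $v\notin2\mathsf E_8$ because $\Delta$ is primitive. For $w\in\mathsf E_8$, the isometry
\[
D\mapsto D+(D\cdot K)w-\big(D\cdot w+\tfrac12w^2\,(D\cdot K)\big)K
\]
replaces $v$ by $v+2w$. Finally, the Weyl group is transitive on the nonzero classes of $\mathsf E_8/2\mathsf E_8$ whose square is divisible by 4.
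\end{proof}

Next we pass through a singularity of type $\frac14(1,1)$.

\begin{proposition}\label{prop:wahl}
Let $Y$ be a rational or Dolgachev surface, and let $C\subset Y$ be a smooth rational curve with $C^2=-4$ whose class is primitive. Let $\pi\colon Y\to W$ contract $C$, and let $Z$ be a general fiber of a projective $\bQ$-Gorenstein smoothing $\cW\to B$ of $W$. Write $\Db(Y)=\langle\cB,\cO,\cO(C)\rangle$.

Then $H_1(Z,\bZ)=0$, and $\Db(Z)\sim\langle f,\cB\rangle$ for some gluing of an exceptional object $f$ to $\cB$. The equivalence can be marked by a basis of $K_0(\langle f,\cB\rangle)$, which corresponds to a basis of $N(Z)$.
\end{proposition}

\begin{proof}
Some divisor has degree 1 on $C$. It generates the local class group of $W$, and it shows that $H_1(Y\setminus C,\bZ)=0$. The first homology of the link surjects onto that of the Milnor fiber, so $H_1(Z,\bZ)=0$.

Since $H^2(\cO_W)=0$, after an \'etale base change all line bundles on $W$ extend to $\cW$. So does the structure sheaf of a smooth point.

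We now use the last theorem of the introduction of \cite{TU}; see also \cite{Kaw}. After shrinking $B$, the category $\Db(\cW)$ has a $B$-linear semiorthogonal component $\cB^{\cW}$ consisting of perfect complexes. It is compatible with restriction to fibers, where it gives
\[
\Db(W)=\langle\Db(R\text{-mod}),\cB^W\rangle,\qquad\Db(Z)=\langle f,\cB^Z\rangle .
\]
Here $R$ is the Kalck--Karmazyn algebra and $f$ is Hacking's exceptional bundle. The first decomposition is that of \cite{KKS}, so $\pi^*$ identifies $\cB^W$ with the orthogonal of a pair of line bundles $(L,L(C))$. Thus $\cB^W\cong\cB$. By Lemma~\ref{lem:smooth} below, $\cB^{\cW}$ is a family.

The pullback of an object of $\cB^W$ has degree zero on $C$. Its class is therefore a combination of a point and of line bundles from $W$. Projecting their extensions to $\cB^{\cW}$, we see that a basis of $K_0(\cB^W)$ extends over $B$. Let $b_i$ be the resulting classes on $Z$. Together with $f$ they have a unimodular Gram matrix of size $\operatorname{rk}N(Y)-1=\operatorname{rk}N(Z)$, so they give a basis of $N(Z)$.

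The bundle $f$ is glued to $\cB^Z$ along a class $\sum n_ib_i+\zeta$ with $\zeta$ numerically trivial. As $\Pic Z$ is torsion free, $\zeta$ is a sum of projections of classes $[\cO_x]-[\cO_y]$. Moving $x$ to $y$ deforms it to zero. Now apply Lemma~\ref{lem:gluing}(1) and (2).
\end{proof}

The following lemma is proved in \cite{Ku} when the total space is smooth.

\begin{lemma}\label{lem:smooth}
The category $\cB^{\cW}$ is smooth and proper over $B$.
\end{lemma}

\begin{proof}
By \cite{Lu}, $\Db(\cW)$ is smooth over $\bC$, and hence so is $\cB^{\cW}$. Write it as the category of perfect modules over a DG $\cO(B)$-algebra $\Lambda$. This algebra is proper over $B$ because $\cB^{\cW}$ consists of perfect complexes. Its fibers are smooth, being components of derived categories of smooth surfaces.

We may assume that $\Omega^1_B$ is trivial. Induce the diagonal bimodule from $\Lambda^{\rm op}\otimes_\bC\Lambda$ to $\Lambda^{\rm op}\otimes_{\cO(B)}\Lambda$. The result is perfect, and it equals $\Fib(u)$ for a map $u\colon\Lambda\to\Lambda[2]$. Since $\Lambda$ has bounded cohomology, it is the homotopy colimit of the perfect bimodules $\Fib(u^j)$. It follows that $\mathrm{HH}^*(\Lambda/B)$ is finitely generated over $\cO(B)[u]$.

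Each fiber has bounded Hochschild cohomology, so $u$ is nilpotent by Nakayama's lemma. Then $\Lambda$ is a summand of some $\Fib(u^j)$, and is perfect.
\end{proof}

\begin{proposition}\label{prop:dolg}
Let $Z$ be a Dolgachev surface and $g\colon K_0(Z)\to K_0(S_9)$ an isometry. Then $(\Db(Z);v)\sim(\cP\times\Db(S_9);gv)$ for any marking $v$.
\end{proposition}

\begin{proof}
It suffices to treat one Dolgachev surface. Take a Halphen surface of index 3 with a reduced irreducible nodal fiber. It is a blowup of $\bP^2$ at nine points, with fiber class $\Phi=3\Phi_0$, where $\Phi_0$ is anticanonical. Let $Y$ be its blowup at the node. The strict transform of the nodal fiber is a $(-4)$-curve
\[
C=\Phi-2E_{10}=-3K_Y+E_{10}.
\]
It is primitive, since $C\cdot E_1=3$ and $C\cdot E_{10}=2$.

To smooth the contraction $W$, it is enough by \cite[\S2]{LP} to check that $H^2(T_Y(-\log C))=0$. The dual space is $H^0(\Omega^1_Y(\log C)(E_{10}-\Phi_0))$. The fibration is not isotrivial, so a rational 1-form which is regular along a general fiber is pulled back from $\bP^1$. In our case the form on $\bP^1$ has at most a simple pole below $C$ and no other poles. So it vanishes.

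Let $Z$ be a general fiber of the smoothing. The class $\pi^*K_W\equiv\Phi/6$ is nef and nonzero, so $Z$ is minimal and properly elliptic. Its multiplicities $m_1,\dots,m_r$ are pairwise coprime because $H_1(Z,\bZ)=0$. Hence $K_Z$ is divisible by $m_1\cdots m_r(r-1-\sum1/m_i)$. On the other hand, $2E_1-3E_{10}$ has degree 0 on $C$ and degree 1 on $K_Y$, and it extends to $Z$. So $K_Z$ is primitive, which forces the multiplicities to be 2 and 3.

Now move the ten points into general position, within the open set where $\cO(-C)$ is acyclic. The orthogonals $\cB$ of the pairs $(\cO,\cO(C))$ form a family with constant $K_0$. On $S_{10}$, mutate the first term of Krah's collection to the right end, where it becomes $\cO(-K)$. The collection then contains the pair $\cO(\iota E_{10}),\cO(-K)$, and
\[
-K-\iota E_{10}=-3K+E_{10}=C .
\]
After a twist and mutations, we see that on $S_{10}$ the category $\cB$ is generated by $\cP$ and 11 exceptional objects. By Proposition~\ref{prop:wahl} and Lemma~\ref{lem:gluing}, $\Db(Z)\sim\cP\times\cE$, marked by bases of $K_0$, where $\cE$ has a full exceptional collection. Lemma~\ref{lem:nine} finishes the proof.
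\end{proof}

Let $X$ be the Craighero--Gattazzo surface. Its canonical class is characteristic of square 1, so $\Pic X=\bZ K_X\perp\mathsf E_8$ and $N(X)\cong K_0(S_8)$.

\begin{lemma}\label{lem:twolines}
Both $\Db(X\times\bP^1)$ and $\Db(S_8\times\bP^1)$ contain two lines.
\end{lemma}

\begin{proof}
It is enough to find two orthogonal exceptional objects in a deformation of the derived category of the surface. On $S_8$, take $\cO_{E_1}$ and $\cO_{E_2}$.

On $X$, we claim that $K+\alpha$ is not effective for some root $\alpha\in\mathsf E_8$. Otherwise we get 240 curves, irreducible because $K$ is ample and $K\cdot(K+\alpha)=1$. They form 120 reducible members $(K+\alpha)+(K-\alpha)$ of the pencil $|2K|$, which thus has no fixed part. Its general member is irreducible, since $\Pic X$ is torsion free and $p_g=0$. At most four blowups resolve the pencil. We obtain a fibration with 120 reducible fibers on a surface of Picard number at most 13, which is impossible.

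For such a root, $\cO(-\alpha)$ has $h^0=h^2=\chi=0$. So $(\cO,\cO(\alpha))$ is an exceptional pair whose Gram matrix is the identity. By Lemma~\ref{lem:gluing}, it can be deformed to an orthogonal pair.
\end{proof}

We can now put everything together.

\begin{theorem}\label{thm:main}
Let $X$ be the Craighero--Gattazzo surface, or any surface deformation equivalent to it, and let $S$ be a del Pezzo surface of degree 1. Then
\[
\Db(X\times\bP^1)\sim\Db(S\times\bP^1).
\]
\end{theorem}

\begin{proof}
By \cite{RTU}, $X$ is simply connected, and it is deformation equivalent to a $\bQ$-Gorenstein smoothing of the contraction of a $(-4)$-curve $\Delta$ on a Dolgachev surface $Y$. The class $\Delta$ is primitive. Indeed, otherwise it is divisible by 2, and the double cover of $Y$ branched along $\Delta$ extends over the Milnor fiber to an \'etale double cover of the smoothing.

Write $\Db(Y)=\langle\cB,\cO,\cO(\Delta)\rangle$. By Proposition~\ref{prop:wahl}, $\Db(X)\sim\cA:=\langle f,\cB\rangle$, where $f$ is glued along some $\gamma\in K_0(\cB)$.

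The helix of the standard collection on $S_9$ contains the pair $\cO(H),\cO(E_1-K)$, whose difference is $\Delta'$. So $\Db(S_9)=\langle\cB',\cO,\cO(\Delta')\rangle$, where $\cB'$ has a full exceptional collection. Let $g$ be induced by the isometry of Lemma~\ref{lem:lattice}. It sends $K_0(\cB)$ to $K_0(\cB')$. Let $\cE=\langle f,\cB'\rangle$ be glued along $g\gamma$. Then $K_0(\cE)\cong K_0(\cA)\cong N(X)$, and Lemma~\ref{lem:nine} gives $\cE\sim\Db(S)$.

Glue $f$ to the equivalence of Proposition~\ref{prop:dolg}, using Lemma~\ref{lem:gluing}(2). We obtain
\[
\langle\cA,\cO,\cO(\Delta)\rangle\sim\cP\times\langle\cE,\cO,\cO(\Delta')\rangle,
\]
marked by the classes of the two line bundles. Tensor this with $\Db(\bP^1)$, and then take the direct product with $\Db(S_{10})$. By \eqref{eq:PP1} the phantom on the right becomes $\cP\times\cP$. By \eqref{eq:twice} it can be dropped without changing the marking.

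Thus $\cA\otimes\Db(\bP^1)$ and $\cE\otimes\Db(\bP^1)$ are stably equivalent, with $4+13$ exceptional objects added. Both contain two lines by Lemma~\ref{lem:twolines}, so Theorem~\ref{thm:cancel} applies.
\end{proof}

\section{Further remarks}

The collection of \cite{AO} on a Burniat surface has the Gram matrix of a full exceptional collection on $S_3$. By Lemma~\ref{lem:gluing}, the derived category of a Burniat surface is therefore deformation equivalent to a gluing of its quasi-phantom with $\Db(S_3)$. The exchange of $\Hom$ and $\mathrm{Ext}^2$ costs nothing up to deformation. The content of Theorem~\ref{thm:main} is that, for $X\times\bP^1$, the remaining part can be made to disappear too.

Our chains pass through categories which are far from commutative, and full exceptional collections are lost along the way. So we do not obtain a full exceptional collection on $X\times\bP^1$.

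For the surfaces themselves, the proof of Theorem~\ref{thm:main} gives a deformation of $\Db(X)$ which is stably equivalent to a deformation of $\cP\times\Db(S)$. We used two copies of $\cP$ because absorbing one changes the marking by $\iota$. This involution exchanges the two halves of the positive cone of $\Pic S_{10}$. So does any isometry $\Pic X\to\Pic S$ which preserves the canonical class.

\begin{question}
Is Krah's phantom stably equivalent to zero, and is $\Db(X)\sim\Db(S)$? Or is there a deformation invariant of smooth and proper categories, with values in $\bZ/2$, which distinguishes a fake del Pezzo surface from a true one?
\end{question}

\begin{thebibliography}{BGKS}

\bibitem[AO]{AO} V. Alexeev, D. Orlov, \emph{Derived categories of Burniat surfaces and exceptional collections}, Math. Ann. 357 (2013).

\bibitem[AT]{AT} M. Anel, B. To\"en, \emph{D\'enombrabilit\'e des classes d'\'equivalences d\'eriv\'ees de vari\'et\'es alg\'ebriques}, J. Algebraic Geom. 18 (2009).

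\bibitem[BKL]{BKL} S. Bloch, A. Kas, D. Lieberman, \emph{Zero cycles on surfaces with $p_g=0$}, Compositio Math. 33 (1976).

\bibitem[BGKS]{BGKS} C. B\"ohning, H.-C. Graf von Bothmer, L. Katzarkov, P. Sosna, \emph{Determinantal Barlow surfaces and phantom categories}, J. Eur. Math. Soc. 17 (2015).

\bibitem[CL]{CL} Y. Cho, Y. Lee, \emph{Exceptional collections on Dolgachev surfaces associated with degenerations}, Adv. Math. 324 (2018).

\bibitem[DW]{DW} I. Dolgachev, C. Werner, \emph{A simply connected numerical Godeaux surface with ample canonical class}, J. Algebraic Geom. 8 (1999); erratum, 10 (2001).

\bibitem[FM]{FM} R. Friedman, J. Morgan, \emph{Smooth four-manifolds and complex surfaces}, Springer, 1994.

\bibitem[GO]{GO} S. Gorchinskiy, D. Orlov, \emph{Geometric phantom categories}, Publ. Math. IH\'ES 117 (2013).

\bibitem[Ha]{Ha} P. Hacking, \emph{Exceptional bundles associated to degenerations of surfaces}, Duke Math. J. 162 (2013).

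\bibitem[KKS]{KKS} J. Karmazyn, A. Kuznetsov, E. Shinder, \emph{Derived categories of singular surfaces}, J. Eur. Math. Soc. 24 (2022).

\bibitem[Kaw]{Kaw} Y. Kawamata, \emph{Semi-orthogonal decomposition and smoothing}, arXiv:2112.14452.

\bibitem[Kr1]{Kr1} J. Krah, \emph{A phantom on a rational surface}, Invent. Math. 235 (2024).

\bibitem[Kr2]{Kr2} J. Krah, \emph{Mutations of numerically exceptional collections on surfaces}, arXiv:2211.07724.

\bibitem[Ku]{Ku} A. Kuznetsov, \emph{Simultaneous categorical resolutions}, Math. Z. 300 (2022).

\bibitem[KS]{KS} A. Kuznetsov, E. Shinder, \emph{Categorical absorptions of singularities and degenerations}, \'Epijournal G\'eom. Alg\'ebrique (2023).

\bibitem[LP]{LP} Y. Lee, J. Park, \emph{A simply connected surface of general type with $p_g=0$ and $K^2=2$}, Invent. Math. 170 (2007).

\bibitem[Lu]{Lu} V. Lunts, \emph{Categorical resolution of singularities}, J. Algebra 323 (2010).

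\bibitem[Or]{Or} D. Orlov, \emph{Smooth and proper noncommutative schemes and gluing of DG categories}, Adv. Math. 302 (2016).

\bibitem[RTU]{RTU} J. Rana, J. Tevelev, G. Urz\'ua, \emph{The Craighero--Gattazzo surface is simply connected}, Compos. Math. 153 (2017).

\bibitem[TU]{TU} J. Tevelev, G. Urz\'ua, \emph{Categorical aspects of the Koll\'ar--Shepherd-Barron correspondence}, arXiv:2204.13225.

\end{thebibliography}
\end{document}
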